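# Antipodes and neighbors: all norms, manifolds, and the exact Euclidean extremizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a set of diameter at most 1, many pairs at distance at least $1-\varepsilon$ force many pairs at distance at most $\delta$. The optimal ratio was known, up to constants, only in Euclidean space and in $\ell_\infty^2$. For $\delta\le\varepsilon$ we determine its order in every finite-dimensional normed space: it is governed by the largest cap of the unit ball. In Euclidean space we solve the underlying extremal problem exactly. The ball is the unique extremizer, and this yields the exact asymptotic constant as $\delta/\varepsilon\to0$. We also prove the sharp law on Riemannian manifolds, assuming only a lower Ricci bound and injectivity radius greater than 1.

## 1. Introduction

Let $X$ be a finite set of diameter at most 1 in a metric space $M$. For $0<\delta,\varepsilon<1/2$, let $N_\delta(X)$ be the number of ordered pairs at distance at most $\delta$, including the diagonal. Let $A_\varepsilon(X)$ be the number of ordered pairs at distance at least $1-\varepsilon$. The problem is to determine
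$$\Lambda_M(\delta,\varepsilon)=\sup_X\frac{A_\varepsilon(X)}{N_\delta(X)}.$$
Throughout, $d\ge2$.

### Previous results

Steinerberger [St] proved $\Lambda_{\mathbb R^2}(\varepsilon,\varepsilon)\le\varepsilon^{-3/4-o(1)}$ and proposed $\varepsilon^{-1/2}$ as the true order. Korsky [K1] obtained this up to a logarithm. Damásdi and Ploscaru [DP] proved
$$\Lambda_{\mathbb R^d}(\delta,\varepsilon)\asymp_d\delta^{-d}\max(\delta,\varepsilon)^{(d+1)/2}\tag{1}$$
for $d=2$ and conjectured it for all $d$. Korsky [K2] proved the case $\delta=\varepsilon$ in every dimension. The full upper bound in (1) follows from his result by monotonicity and by subdividing cubes.

Damásdi and Ploscaru also asked what happens in other metric spaces, particularly for other norms. They showed that $\Lambda(\varepsilon,\varepsilon)\asymp\varepsilon^{-1}$ in $\ell_\infty^2$. To my knowledge, no other non-Euclidean case has been settled, and no extremizer or sharp constant was known in Euclidean space.

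### All norms

For a norm on $\mathbb R^d$ with unit ball $B$, let
$$v(t)=\max_{\|\xi\|_*=1}\frac{|\{z\in B:\xi(z)\ge1-t\}|}{|B|}$$
be the relative volume of the largest cap of depth $t$.

**Theorem 1.** *For every $d$-dimensional normed space $M$ and $0<\delta\le\varepsilon<1/2$,*
$$2^{-d}\,\frac{v(\varepsilon)}{\delta^d}\le\Lambda_M(\delta,\varepsilon)\le2\cdot24^d\,\frac{v(\varepsilon)}{\delta^d}.$$
*More strongly, every finite $X$ of diameter at most 1 satisfies*
$$\sum_{x,y\in X}\frac1{v(\max\{\delta,\,1-\|x-y\|\})}\le2\cdot24^d\,\delta^{-d}N_\delta(X).\tag{2}$$

No smoothness or strict convexity is assumed, and the constants do not depend on the norm. Inequality (2) controls all scales $\varepsilon$ at once. Even for the Euclidean norm, summing (1) over scales would lose a logarithm.

**Corollary 2.** *Let $R(\varepsilon)$ be the best constant in $N_\varepsilon\ge R(\varepsilon)A_\varepsilon$ for a given norm.*

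1. *Always $c_d\varepsilon^{d-1}\le R(\varepsilon)\le C_d\varepsilon^{(d-1)/2}$.*
2. *The Euclidean law $R(\varepsilon)\asymp\varepsilon^{(d-1)/2}$ holds if and only if the Gauss curvature of $\partial B$, which exists almost everywhere, has positive essential infimum.*
3. *In $\ell_p^d$ with $1<p<\infty$, $R(\varepsilon)\asymp\varepsilon^{(d-1)(1-1/\max(p,2))}$. For polyhedral norms, $R(\varepsilon)\asymp\varepsilon^{d-1}$.*

### The exact Euclidean answer

Let $U\subset\mathbb R^d$ be the closed ball of diameter 1 centered at 0. Let $\lambda_d(\varepsilon)$ be the largest eigenvalue of the kernel $\mathbf 1_{|x-y|\ge1-\varepsilon}$ on $L^2(U)$.

**Theorem 3.** *Let $f\in L^2(\mathbb R^d)$ be real, with support of diameter at most 1.*

*(a) There is a radial $G\ge0$, supported in $U$ and with $\|G\|_2=\|f\|_2$, such that for every bounded measurable $k\ge0$,*
$$\iint k(|x-y|)f(x)f(y)\le\iint k(|x-y|)G(x)G(y).$$

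*(b) In particular,*
$$\iint_{|x-y|\ge1-\varepsilon}f(x)f(y)\,dx\,dy\le\lambda_d(\varepsilon)\|f\|_2^2.\tag{3}$$
*For $0<\varepsilon<1/2$, the eigenvalue $\lambda_d(\varepsilon)$ is simple, and equality holds only for multiples of translates of its eigenfunction.*

Unlike the Riesz rearrangement inequality, part (a) requires no monotonicity of $k$.

Let $\rho_d$ be the optimal sphere packing density of $\mathbb R^d$ divided by $|U|$. Let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$. Let $\mu_d$ be the largest eigenvalue of the kernel $(1-s-t)_+^{(d-1)/2}$ on $L^2(0,1)$.

**Theorem 4.** *For fixed $0<\varepsilon<1/2$,*
$$\lim_{\delta\to0}\delta^d\Lambda_{\mathbb R^d}(\delta,\varepsilon)=\rho_d\lambda_d(\varepsilon).$$
*As $\varepsilon\to0$ and $\delta/\varepsilon\to0$,*
$$\Lambda_{\mathbb R^d}(\delta,\varepsilon)=\Big(1+O_d\big(\varepsilon+\sqrt{\delta/\varepsilon}\big)\Big)\,2^{(d-1)/2}\omega_{d-1}\mu_d\,\rho_d\,\frac{\varepsilon^{(d+1)/2}}{\delta^d}.$$
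*In both statements, subsets of $U$ are asymptotically extremal.*

### Manifolds

**Theorem 5.** *Let $M$ be a complete $d$-dimensional Riemannian manifold with $\mathrm{Ric}\ge-\kappa$ and injectivity radius at least $1+\eta$, where $\kappa,\eta>0$. For all $0<\delta,\varepsilon<1/2$,*
$$\Lambda_M(\delta,\varepsilon)\asymp\delta^{-d}\max(\delta,\varepsilon)^{(d+1)/2},$$
*with constants depending only on $d,\kappa,\eta$.*

One cannot take $\eta=0$. Real projective space scaled to diameter 1 has injectivity radius 1, and uniformly distributed points in it give $A_\varepsilon/N_\delta\asymp\varepsilon\delta^{-d}$.

Two questions are not settled here: the order of $\Lambda$ for general norms when $\varepsilon\ll\delta$, and the exact Euclidean constant when $\delta/\varepsilon$ does not tend to 0.

### Conventions

In [DP] the diagonal is omitted and $\#X\ge C\delta^{-d}$ is assumed. In all our spaces, $X$ splits into $O(\delta^{-d})$ parts of diameter at most $\delta$. Hence $N_\delta\gtrsim\delta^d(\#X)^2$, and the diagonal is negligible when $\delta^d\#X$ is large.

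A set is *$\delta$-separated* if its mutual distances exceed $\delta$. For weights $a_x\ge0$, we define $A_\varepsilon(a)$ and $N_\delta(a)$ by giving $(x,y)$ the weight $a_xa_y$.

Our lower-bound examples are weighted $\delta$-separated sets of diameter less than 1, in which we count only pairs at distance greater than $1-\varepsilon$. Replacing points by tiny clusters of nearly proportional sizes turns these into arbitrarily large unweighted examples.

We use $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$.

## 2. Normed spaces

### 2.1 A Hilbert inequality for convex bodies

Write $L^\circ$ for the polar of $L$.

**Proposition 6.** *Let $B\subset\mathbb R^d$ be a convex body, and let $P,Q$ be compact sets with $P+Q\subset B$. For nonnegative $f\in L^2(P)$ and $g\in L^2(Q)$,*
$$\iint|(B-x-y)^\circ|\,f(x)g(y)\,dx\,dy\le\frac{(2\pi)^d}{d!}\|f\|_2\|g\|_2.$$

When $P=Q=B/2$, the kernel is comparable to that of the Hilbert operator of a convex domain, studied by Bampouras and Perfekt [BP]; see also [Ba]. I claim no priority for that case. We need arbitrary $P$ and $Q$. As in the Fourier proof of Hilbert's inequality, we exhibit the kernel as a restriction of the kernel of a bounded multiplier.

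*Proof.* Let $h$ be the support function of $B$. In polar coordinates,
$$\Pi(z):=d!\,|(B-z)^\circ|=(d-1)!\int_{S^{d-1}}(h(\theta)-z\cdot\theta)^{-d}\,d\theta.$$
We may assume $P+Q\subset\operatorname{int}B$. Otherwise, replace $h(\xi)$ by $h(\xi)+\tau|\xi|$ and use monotone convergence as $\tau\downarrow0$.

For $s>0$,
$$\int_{\mathbb R^d}e^{-s|\xi|+i(h(\xi)-z\cdot\xi)}d\xi=(d-1)!\int_{S^{d-1}}\big(s-i(h(\theta)-z\cdot\theta)\big)^{-d}d\theta.$$
As $s\downarrow0$, the right side tends to $i^d\Pi(z)$, uniformly on $P+Q$. Multiply by $(f*g)(z)$ and integrate. Since $\hat f\hat g\in L^1$, we obtain
$$i^d\int\Pi\,(f*g)=\int e^{ih(\xi)}\hat f(\xi)\hat g(\xi)\,d\xi.$$
Cauchy–Schwarz and Plancherel finish the proof. ∎

From now on $B$ is the unit ball of the norm.

**Lemma 7.** *If $\|z\|<1$, then*
$$d!\,|(B-z)^\circ|\ge\frac{(\pi/2)^d}{2|B|\,v(1-\|z\|)}.$$

*Proof.* Put $L=(B-z)^\circ$ and $H=(B-z)\cap(z-B)$. The body $H$ is origin-symmetric, and $H^\circ=\operatorname{conv}(L\cup-L)$.

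Since $0\in L$, the Rogers–Shephard inequality [RS] gives $|H^\circ|\le2^d|L|$. Kuperberg's inequality for symmetric convex bodies [Ku] gives $|H||H^\circ|\ge\pi^d/d!$.

Choose $\xi$ with $\|\xi\|_*=1$ and $\xi(z)=\|z\|$. Half of $z+H$ lies in the cap $\{w\in B:\xi(w)\ge\|z\|\}$. Thus $|H|\le2|B|v(1-\|z\|)$. Combining the three inequalities proves the lemma. ∎

### 2.2 Proof of Theorem 1

Suppose $f\ge0$ has support $P$ of diameter at most $D$. Apply Proposition 6 and Lemma 7 to the body $DB$, with $Q=-P$ and $g(y)=f(-y)$. This gives
$$\iint\frac{f(x)f(y)}{v(1-\|x-y\|/D)}\,dx\,dy\le2\cdot4^dD^d|B|\,\|f\|_2^2.\tag{4}$$
Contracting a cap toward a point of $B$ where $\xi=1$ shows that $v(at)\le a^dv(t)$ for $a\ge1$.

Take
$$f=\sum_{x\in X}\mathbf 1_{x+\delta B/2},\qquad D=1+\delta,\qquad b=(\delta/2)^d|B|.$$
Two of these small balls meet only if their centers are within $\delta$. Hence $\|f\|_2^2\le bN_\delta(X)$.

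Put $\tau_{xy}=\max\{\delta,1-\|x-y\|\}$. If $x'$ and $y'$ lie in the small balls about $x$ and $y$, then
$$1-\frac{\|x'-y'\|}D\le\frac{1-\|x-y\|+2\delta}D\le\frac{3\tau_{xy}}D.$$
Therefore (4) gives
$$b^2(D/3)^d\sum_{x,y}\frac1{v(\tau_{xy})}\le2\cdot4^dD^d|B|\,b\,N_\delta(X),$$
which is (2). When $\delta\le\varepsilon$, each antipodal pair has $\tau_{xy}\le\varepsilon$. The upper bound on $\Lambda_M$ follows.

For the lower bound, let $\Gamma$ be the interior of a largest cap of depth $\varepsilon$. Let $Y$ be a maximal $\delta$-separated subset of $\Gamma/2$. Then $\Gamma/2\subset Y+\delta B$, so $\#Y\ge(2\delta)^{-d}v(\varepsilon)$.

The set $X=Y\cup(-Y)$ has diameter less than 1. For $y,y'\in Y$ we have $y+y'\in\Gamma$, so $\|y+y'\|>1-\varepsilon>\delta$. Hence $N_\delta(X)=2\#Y$ and $A_\varepsilon(X)\ge2(\#Y)^2$. ∎

### 2.3 Proof of Corollary 2

By Theorem 1, $R(\varepsilon)\asymp_d\varepsilon^d/v(\varepsilon)$.

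(1) A cap of depth $\varepsilon$ avoids the interior of $(1-\varepsilon)B$, so $v(\varepsilon)\le d\varepsilon$. At a contact point of $B$ with its John ellipsoid, the cap of $B$ contains the cap of the ellipsoid. Hence $v(\varepsilon)\ge c_d\varepsilon^{(d+1)/2}$.

(2) We must characterize when $v(\varepsilon)=O(\varepsilon^{(d+1)/2})$. Constants may now depend on $B$, so the depth of a cap is comparable to its Euclidean height.

At almost every boundary point, $\partial B$ has a second-order expansion with Hessian $H\ge0$, and $\det H$ is the Gauss curvature. Fix $a>0$. For small $t$, the cap of height $t$ at that point contains
$$\{(w,s):\tfrac12\langle(H+aI)w,w\rangle\le s\le t\}.$$
This set has volume $c_dt^{(d+1)/2}\det(H+aI)^{-1/2}$. Letting $a\downarrow0$, we see that the bound on $v$ forces a uniform positive lower bound on $\det H$.

Conversely, suppose the curvature is at least $c_0>0$ almost everywhere. Let $\Omega$ be the base of a cap of height $t$, with origin at its Santaló point. The boundary of $B$ above $\Omega$ is the graph of a concave function $u:\Omega\to[0,t]$, and $\det(-D^2u)\ge c_0$ almost everywhere.

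For $w\in\Omega/2$ we have $w+\Omega/2\subset\Omega$. So every supergradient of $u$ at $w$ lies in $-2t\Omega^\circ$. The Blaschke–Santaló inequality now gives
$$c_0|\Omega/2|\le\int_{\Omega/2}\det(-D^2u)\le|2t\Omega^\circ|\le C_dt^{d-1}/|\Omega|.$$
Thus $|\Omega|\lesssim t^{(d-1)/2}$. Integrating in $t$ gives the required bound on cap volumes.

(3) The space $\ell_p$ has modulus of convexity of power type $q=\max(p,2)$. A cap of depth $\varepsilon$ therefore has diameter $O(\varepsilon^{1/q})$, so $v(\varepsilon)\lesssim\varepsilon^{1+(d-1)/q}$. The reverse bound follows from part (1) if $p\le2$, and from the cap at a coordinate vector if $p>2$. For a polytope, a cap at a facet gives $v(\varepsilon)\asymp\varepsilon$. ∎

## 3. The Euclidean extremizer

We use four classical facts about entire functions; see [Bo] and [SW, Ch. III].

- **(E1) Akhiezer.** Let $F\not\equiv0$ have exponential type at most 1 and be bounded and nonnegative on $\mathbb R$. Then $F(z)=E(z)\overline{E(\bar z)}$, where $E$ has type at most $1/2$ and no zeros in the open upper half-plane.
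- **(E2) Paley–Wiener.** Suppose an entire function on $\mathbb C^d$ is square integrable on $\mathbb R^d$ and is $O(e^{a|\zeta|})$ for every $a>1/2$. Then it is the Fourier transform of a function in $L^2(U)$.
- **(E3) Lindelöf.** An entire quotient of functions of exponential type has exponential type.
- **(E4)** If $\Psi$ has exponential type, is integrable on $\mathbb R$, and satisfies $|\Psi(iy)|\le e^{o(|y|)}$ as $y\to\pm\infty$, then $\Psi=0$. Indeed, its Fourier transform is continuous and supported at 0.

Decompositions such as (5) below go back to Rudin [Ru]; see also Efimov [Ef]. We derive an explicit one because the equality case depends on it.

### 3.1 Proof of Theorem 3(a)

Assume $f\ne0$. Write $\mathbb E_\theta$ for the average over the unit sphere, and put
$$F(z)=\mathbb E_\theta\,\hat f(z\theta)\hat f(-z\theta).$$
This is an even entire function, equal to $\mathbb E_\theta|\hat f(t\theta)|^2$ for real $t$. The diameter hypothesis gives $|F(z)|\le\|f\|_1^2e^{|\operatorname{Im}z|}$. Take $E$ from (E1).

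The function $E^\#(z)=\overline{E(-\bar z)}$ also satisfies the conclusion of (E1). That conclusion determines the zeros with multiplicity, so $E^\#/E=e^{a+bz}$ by Hadamard factorization. The quotient has modulus 1 on both axes, so it is a unimodular constant. After multiplying $E$ by a unimodular constant, we may assume $E^\#=E$.

It follows that $E(z)=E_0(z)+izE_1(z)$, where $E_0$ and $E_1$ are even, entire, real on $\mathbb R$, and of type at most $1/2$. Moreover, $F=E_0^2+z^2E_1^2$. Define
$$\hat g_0(\xi)=E_0(|\xi|),\qquad\hat g_j(\xi)=i\xi_jE_1(|\xi|)\quad(1\le j\le d).$$
Then $\sum_j|\hat g_j(\xi)|^2=F(|\xi|)$, which is the spherical average of $|\hat f|^2$.

By evenness, the $\hat g_j$ extend to entire functions on $\mathbb C^d$. By (E2), $g_j\in L^2(U)$. The $g_j$ are real, $g_0$ is radial, and the vector field $(g_1,\dots,g_d)$ commutes with orthogonal maps.

By Fourier inversion, the spherical average of the autocorrelation of $f$ is the sum of the autocorrelations of the $g_j$. Hence $\|f\|_2^2=\sum_j\|g_j\|_2^2$ and
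$$\iint k(|x-y|)f(x)f(y)=\sum_{j=0}^d\iint k(|x-y|)g_j(x)g_j(y).\tag{5}$$
Take $G=(\sum_jg_j^2)^{1/2}$. It is radial, and $\sum_jg_j(x)g_j(y)\le G(x)G(y)$. This proves (a), and hence (3). ∎

### 3.2 The equality case

**The top eigenvalue is simple.** Let $\psi$ be a real top eigenfunction on $U$. It is continuous and vanishes for $|x|\le1/2-\varepsilon$. Since the kernel is nonnegative, $|\psi|$ is also a top eigenfunction. Therefore, if $\psi(x)\ne0$ and $y\in U$ satisfies $|x-y|>1-\varepsilon$, then $\psi(y)\ne0$.

In particular, $\psi$ is nonzero at some $y\in\partial U$. It is then nonzero at $-y$, and hence at all boundary points at distance less than $\varepsilon$ from $y$. It follows that $\psi$ is nonzero on all of $\partial U$, and then on the connected shell $1/2-\varepsilon<|x|\le1/2$.

So $\psi$ has constant sign on the shell, and no two top eigenfunctions are orthogonal. The eigenspace is spanned by one function $\varphi\ge0$ with $\|\varphi\|_2=1$. This function is radial and positive on the shell.

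**Uniqueness.** Suppose $\|f\|_2=1$ and equality holds in (3). By (5), every $g_j$ is a multiple of $\varphi$. For $j\ge1$ the function $g_j$ is odd, so it vanishes. After a change of sign of $E$, we have
$$E=E_0,\qquad E(|\xi|)=\hat\varphi(\xi),\qquad F=E^2.$$
Since $E$ is real on $\mathbb R$ and has no zeros in the upper half-plane, all its zeros are real.

At a zero $t_0$ of order $m$, we have $\mathbb E_\theta|\hat f(t\theta)|^2=O(|t-t_0|^{2m})$. The Taylor coefficients of $z\mapsto\hat f(z\theta)$ are continuous in $\theta$, so each of these functions vanishes to order at least $m$ at $t_0$. Thus
$$R_\theta(z)=\hat f(z\theta)/E(z)$$
is entire. By (E3), it has exponential type.

The even function $H_\theta(z)=R_\theta(z)R_\theta(-z)$ equals $|R_\theta|^2$ on $\mathbb R$, and $\mathbb E_\theta H_\theta=1$. Hence, for almost every $\theta$, the entire function
$$\Psi(z)=\frac{H_\theta(z)-H_\theta(i)}{1+z^2}$$
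is integrable on $\mathbb R$. On the imaginary axis,
$$|\hat f(iy\theta)\hat f(-iy\theta)|\le\|f\|_1^2e^{|y|},\qquad E(iy)=\int\varphi(x)e^{yx_1}dx=e^{|y|/2+o(|y|)}.$$
By (E4), $\Psi=0$, so $H_\theta$ is constant.

Now $R_\theta(0)=\hat f(0)/E(0)=\pm1$, independently of $\theta$. So $H_\theta=1$, and $R_\theta$ is zero-free and unimodular on $\mathbb R$. Therefore $R_\theta(z)=\pm e^{-ib(\theta)z}$ with $b(\theta)$ real. Differentiating at 0 gives $b(\theta)=x_0\cdot\theta$, where $x_0=\int xf\big/\int f$. Thus $f=\pm\varphi(\cdot-x_0)$. ∎

### 3.3 Proof of Theorem 4

Let $m(L)$ be the largest size of a 1-separated subset of a cube of side $L$. Then $m(L)/L^d\to\rho_d$. Subdivision and periodic repetition give
$$\rho_dL^d\le m(L)\le\rho_d(L+2)^d.\tag{6}$$
Put $s=\sqrt{\delta\varepsilon}$ and $\sigma=s\sqrt d$. We claim that, when $\delta/\varepsilon$ is small,
$$\frac{m(s/\delta-2)}{s^d}(1-3\sigma)^d\lambda_d(\varepsilon-6\sigma)\le\Lambda_{\mathbb R^d}(\delta,\varepsilon)\le\frac{m(s/\delta)}{s^d}(1+\sigma)^d\lambda_d(\varepsilon+2\sigma).\tag{7}$$

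**Upper bound.** We first move weights as in the argument of Motzkin and Straus [MS]. Let $L=A_\varepsilon(X)/N_\delta(X)$. Among probability weights $a$ on $X$ with $A_\varepsilon(a)-LN_\delta(a)\ge0$, choose one with minimal support.

Suppose two support points are within $\delta$ of each other. Both quadratic forms are then affine under transfer of weight between these points. So one of the two can be emptied without decreasing $A_\varepsilon-LN_\delta$, a contradiction. Hence the support is $\delta$-separated, and $L\le A_\varepsilon(a)/\sum a_x^2$.

Spread each mass $a_x$ uniformly over the cube of side $s$ centered at $x$, obtaining a density $f$. At most $m(s/\delta)$ of these cubes cover any point. Therefore
$$\|f\|_2^2\le m(s/\delta)\,s^{-d}\sum a_x^2.$$
The support of $f$ has diameter at most $1+\sigma$. Antipodal pairs become pairs at distance at least $1-\varepsilon-\sigma\ge(1+\sigma)(1-\varepsilon-2\sigma)$. Rescaling (3) gives the upper bound.

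**Lower bound.** Let $f\ge0$ be the top eigenfunction for the parameter $\varepsilon-6\sigma$, rescaled to $(1-3\sigma)U$. Then
$$\iint_{|x-y|\ge1-\varepsilon+3\sigma}f(x)f(y)\ge(1-3\sigma)^d\lambda_d(\varepsilon-6\sigma)\|f\|_2^2.$$
Tile space by cubes of side $s$. For each cube $Q$ meeting the support of $f$, place a $\delta$-separated set of $m'=m(s/\delta-2)$ points in the concentric cube of side $s-2\delta$. Give each of these points the weight $\frac1{m'}\int_Qf$.

The resulting set is $\delta$-separated and lies in the interior of $U$. By Cauchy–Schwarz, $N_\delta(a)\le s^d\|f\|_2^2/m'$. Moving two points within their cubes changes their distance by at most $2\sigma$. So the weight of pairs at distance greater than $1-\varepsilon$ is at least the displayed integral. This proves (7).

The kernel defining $\lambda_d(\varepsilon)$ depends continuously on $\varepsilon$ in Hilbert–Schmidt norm. Hence (6) and (7) give the limit for fixed $\varepsilon$.

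**Asymptotics of $\lambda_d$.** The top eigenfunction is radial and supported in the shell. Write $x=r\theta$ and $y=-r'\theta'$, where $r=\frac12-\varepsilon\alpha$, $r'=\frac12-\varepsilon\beta$ and $\alpha,\beta\in[0,1]$. Since
$$|x-y|^2=(r+r')^2-rr'|\theta-\theta'|^2,$$
the condition $|x-y|\ge1-\varepsilon$ becomes
$$|\theta-\theta'|^2\le8\varepsilon(1-\alpha-\beta)(1+O(\varepsilon)).$$
The admissible $\theta'$ have surface measure
$$(1+O_d(\varepsilon))\,\omega_{d-1}\big(8\varepsilon(1-\alpha-\beta)_+\big)^{(d-1)/2}.$$
The radial volume element is $(1+O_d(\varepsilon))2^{1-d}\varepsilon\,d\beta$. The kernels are nonnegative, so comparing Rayleigh quotients gives
$$\lambda_d(\varepsilon)=(1+O_d(\varepsilon))\,2^{(d-1)/2}\omega_{d-1}\mu_d\,\varepsilon^{(d+1)/2}.$$
Insert this and (6) into (7). Both $\delta/s$ and $\sigma/\varepsilon$ are $O_d(\sqrt{\delta/\varepsilon})$, which gives the stated error term. ∎

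## 4. Manifolds

Assume $\eta\le1$ and put $r=\eta/20$. Write $|xy|$ for distance and $B(x,s)$ for metric balls. The constants $c,C,\varepsilon_0>0$ depend only on $d,\kappa,\eta$, and $\varepsilon_0$ is sufficiently small.

Korsky [K2] factors the Euclidean antipodal relation through supporting directions. We factor it through points outside the set, and control the factors by heat flow and by volumes of tubes.

### 4.1 Comparison estimates

We use the following standard results.

- **(M1)** $cs^d\le\operatorname{vol}B(x,s)\le Cs^d$ for $0<s\le3$ (Bishop's inequality and Croke [Cr]).
- **(M2)** Wherever a distance function $t=|p\,\cdot|$ is smooth, $\Delta t\le(d-1)/t+C$.
- **(M3)** The heat kernel satisfies $p_t(x,z)\ge ct^{-d/2}e^{-|xz|^2/4t}$ for $t\le1$ and $|xz|\le1$. This follows from comparison with hyperbolic space [CY] and the hyperbolic estimates in [DM].
- **(M4)** If $f\in L^2$ is supported in a compact set $K$, and $u=\operatorname{dist}(\cdot,K)$, then
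$$\int(e^{t\Delta}f)^2e^{u^2/2t}\le\int f^2.$$
This is the integrated maximum principle [Gr, Ch. 12].

We also need a comparison of concentric spheres, of the kind used by Dai and Wei [DW]. In polar coordinates about any point $p$, write the metric as $dt^2+g_t$. Then
$$C^{-1}g_{t'}\le g_t\le Cg_{t'}\qquad\text{for }t,t'\in[r/4,\,1+19r].\tag{8}$$

To prove this, take $z$ in this annulus and prolong the radial geodesic through $z$ by $r/2$, to a point $q$. The prolonged geodesic is minimizing, so $|p\,\cdot|+|q\,\cdot|$ has a minimum at $z$. Together with (M2), this gives $|\Delta t|\le C$ on the annulus.

Integrate the Riccati identity
$$\partial_t\Delta t+|\operatorname{Hess}t|^2+\operatorname{Ric}(\partial_t,\partial_t)=0$$
along a radius of the annulus. This gives $\int|\operatorname{Hess}t|^2dt\le C$. A nonzero normal Jacobi field $J$ vanishing at $p$ satisfies $|(\log|J|)'|\le|\operatorname{Hess}t|$. Its length therefore varies by a bounded factor, which is (8).

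**Lemma 8.** *Let $\varepsilon\le\varepsilon_0$ and $r/2\le|zx|\le3r$. The set of $w$ with*
$$|xw|\le1+4r,\qquad|zx|+|xw|-|zw|\le3\varepsilon$$
*has volume at most $C\varepsilon^{(d-1)/2}$.*

*Proof.* Let $\gamma$ be a unit-speed minimizing geodesic from $x$ to such a point $w$, and put $t(s)=|z\gamma(s)|$. Then $|t'|\le1$ and $\int(1-t')\le3\varepsilon$. In particular, $\gamma$ stays in the annulus about $z$ where (8) holds.

The component of $\gamma'$ tangent to the spheres about $z$ has length $\sqrt{1-t'^2}\le\sqrt{2(1-t')}$. By Cauchy–Schwarz, its integral is at most $C\sqrt\varepsilon$. By (8), $w$ therefore projects radially into
$$\Sigma=\partial B(z,|zx|)\cap B(x,C\sqrt\varepsilon).$$

The radial collar of thickness $\sqrt\varepsilon$ over $\Sigma$ lies in a ball of radius $(C+1)\sqrt\varepsilon$. By (8) and (M1), $\operatorname{area}\Sigma\le C\varepsilon^{(d-1)/2}$. By (8) again, the part of the annulus over $\Sigma$ has volume at most $C\operatorname{area}\Sigma$. ∎

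**Lemma 9.** *Let $\varepsilon\le\varepsilon_0$ and $|px|=4r$. Then*
$$Z(p,x)=\{z:\ r\le|zx|\le3r,\ \ |pz|+|zx|\le4r+\varepsilon\}$$
*has volume at least $c\varepsilon^{(d-1)/2}$.*

*Proof.* We use a mean-value estimate for the excess, as in Colding and Naber [CN]. Put $\chi(z)=|pz|+|zx|-4r\ge0$. Let $z_0$ lie on the segment $px$, with $3r/2\le|z_0x|\le5r/2$. Then $\chi(z_0)=0$. On $B(z_0,r/2)$, the function $\chi$ is smooth and $\Delta\chi\le C$.

For $s\le r/2$, let $I(s)=\int_{\partial B(z_0,s)}\chi$. The divergence theorem, (M1) and (M2) give
$$I'(s)\le Cs^d+\Big(\frac{d-1}s+C\Big)I(s).$$
Since $s^{1-d}I(s)\to0$ as $s\to0$, we get $I(s)\le Cs^{d+1}$. Thus $\int_{B(z_0,s)}\chi\le Cs^{d+2}$.

Take $s$ to be a small constant multiple of $\sqrt\varepsilon$. By Markov's inequality and (M1), at least half of $B(z_0,s)$ lies in $Z(p,x)$. There are at least $c\varepsilon^{-1/2}$ disjoint such balls along the segment. ∎

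### 4.2 The operator bound

**Proposition 10.** *Let $K\subset M$ be compact with diameter at most $D$, where $1\le D\le1+r$. For $\varepsilon>0$ and nonnegative $f\in L^2(K)$,*
$$\iint_{|xy|\ge D-\varepsilon}f(x)f(y)\le C\varepsilon^{(d+1)/2}\|f\|_2^2.$$

*Proof.* Since $\operatorname{vol}K\le C$, we may assume $\varepsilon\le\varepsilon_0$. Put $u=\operatorname{dist}(\cdot,K)$ and $W=\{r/2\le u\le3r\}$. Define $T:L^2(K)\to L^2(W)$ and $S:L^2(W)\to L^2(W)$ by the kernels
$$T(z,x)=\mathbf 1\{|zx|\le u(z)+3\varepsilon\},$$
$$S(z,w)=\mathbf 1\{|zw|\ge u(z)+D+u(w)-3\varepsilon\}.$$

*The norm of $T$.* If $T(z,x)=1$, then $|zx|^2\le u(z)^2+C\varepsilon$. By (M3),
$$T(z,x)\le C\varepsilon^{d/2}e^{u(z)^2/4\varepsilon}p_\varepsilon(z,x).$$
Hence (M4) gives $\|T\|\le C\varepsilon^{d/2}$.

*The norm of $S$.* Fix $z\in W$ and a nearest point $x\in K$. If $S(z,w)=1$, then $|xw|\le D+u(w)\le1+4r$ and $|zx|+|xw|-|zw|\le3\varepsilon$. Lemma 8 bounds the row integrals of the symmetric kernel $S$. By Schur's test, $\|S\|\le C\varepsilon^{(d-1)/2}$.

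*The factorization.* Let $x,y\in K$ with $|xy|\ge D-\varepsilon$. Prolong their minimizing geodesic by $4r$ beyond $x$ to $p$, and by $4r$ beyond $y$ to $q$. Its length is at most $1+9r$, so it is still minimizing.

For $z\in Z(p,x)$ and $w\in Z(q,y)$,
$$u(z)+D+u(w)\ge|zw|\ge|pq|-|pz|-|qw|\ge|zx|+D+|wy|-3\varepsilon.$$
Also $u(z)\le|zx|$ and $u(w)\le|wy|$. These inequalities show that $z,w\in W$ and
$$T(z,x)=S(z,w)=T(w,y)=1.$$
By Lemma 9, the kernel of $T^*ST$ is at least $c\varepsilon^{d-1}$ at $(x,y)$. The integral in the proposition is therefore at most
$$C\varepsilon^{1-d}\|T\|^2\|S\|\,\|f\|_2^2\le C\varepsilon^{(d+1)/2}\|f\|_2^2.\qquad∎$$

### 4.3 Proof of Theorem 5

**Upper bound.** If $\varepsilon<\delta$, then $A_\varepsilon\le A_\delta$. So assume $\delta\le\varepsilon$.

Put $f=\sum_{x\in X}\mathbf 1_{B(x,r\delta/2)}$ and $D=1+r\delta$. By (M1), $\|f\|_2^2\le C\delta^dN_\delta(X)$. Each antipodal pair contributes at least $c\delta^{2d}$ to the integral of $f(x)f(y)$ over $\{|xy|\ge D-2\varepsilon\}$. Proposition 10 gives
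$$A_\varepsilon(X)\le C\delta^{-d}\varepsilon^{(d+1)/2}N_\delta(X).$$

**Lower bound.** Put $\tau=\max(\delta,\varepsilon)$ and fix $p\in M$. Take a ball of small fixed radius centered on the unit sphere about $p$, and project it radially to that sphere. By (8) and (M1), this gives a patch $\Sigma$ of diameter at most $1/4$ and area at least $c$.

Let $P=B(p,\varepsilon/4)$. Let $Q$ be the region over $\Sigma$ with $1-\varepsilon/2<|p\,\cdot|<1-\varepsilon/4$. Both sets have diameter at most $3/4$, and every distance from $P$ to $Q$ lies in $(1-\varepsilon,1)$.

Choose maximal $\delta$-separated sets $Y\subset P$ and $Y'\subset Q$. By (M1) and $\#Y\ge1$, we have $\#Y\ge c(\tau/\delta)^d$. By (8), the $\delta$-neighborhood of $Q$ has volume at least $c\tau$. It is covered by the $2\delta$-balls about $Y'$, so $\#Y'\ge c\tau\delta^{-d}$.

Give the points of $Y$ weight $(\#Y)^{-1/2}$ and the points of $Y'$ weight $(\#Y')^{-1/2}$. Then $N_\delta=2$, while
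$$A_\varepsilon\ge2\sqrt{\#Y\,\#Y'}\ge c\,\delta^{-d}\tau^{(d+1)/2}.\qquad∎$$
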